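\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Confidence Limits for Two-Parameter Scaling at the 2D Metal-Insulator Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a test of combined electric field and temperature scaling for the two dimensional metal-insulator transition. The scaling function is never fitted, and is only assumed to be monotonic or to have bounded curvature. The test and the resulting limits on the critical exponents have a guaranteed confidence level for any finite amount of data. They allow for a density error shared by all points taken at one gate voltage. For small errors and a sufficiently fine grid of measurements, the limits come arbitrarily close to the narrowest that any valid method can give. Two consequences follow for Si-MOSFETs. First, $I$--$V$ curves at a single bath temperature bound the field exponent $\beta$ only from above, so the published values 3.2 to 3.9 are upper limits unless the temperature is assumed negligible. Second, with the published density error, the collapse of $M$ curves cannot fix $\beta$ to better than about $1.6/\sqrt M$, whereas errors of 0.03 have been quoted.
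\end{abstract}

\maketitle

\section{Introduction}

More than thirty years have passed since a metal-insulator transition was reported at $B=0$ in the two-dimensional electron system of Si-MOSFETs~\cite{krav94}, where the theory of noninteracting electrons allows none~\cite{abrahams}. Much of the evidence consists of data collapse. Scaling in temperature $T$ gives the product $\nu z$, and scaling in electric field $E$ gives an exponent $\beta$, which in the simplest picture equals $\nu(z+1)$~\cite{sondhi}. The values $\nu\approx1.5$ and $z\approx0.8$ were found in this way from $\beta\approx2.7$~\cite{krav96}, and they are still quoted~\cite{review}.

Lillieh\"o\"ok and Furneaux (LF)~\cite{LF} replaced the judgment of a collapse by eye with a polynomial fit and its $\chi^2$. They found that $\beta$ moves between about 3.2 and 3.9 as cut-offs are changed, much more than the statistical errors allow. They proposed a test with $E$ and $T$ on an equal footing as the next step.

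Scaling analysis has since become more flexible. Polynomial fits with corrections to scaling~\cite{slevin} have been joined by measures based on interpolation~\cite{bhatt}, fits of multivariable scaling functions~\cite{chen}, Gaussian processes~\cite{harada} and neural networks~\cite{yoneda}. The error bars come from the shape of a cost function, from a posterior distribution or from resampling, and none of these guarantees a confidence level. Current work still reports the spread over fitting windows, noting that this is not a confidence interval~\cite{windows}. In statistics, curves that differ by shifts form a shape-invariant model~\cite{lawton}. Efficient estimators are known for it~\cite{gamboa}, but their error estimates are asymptotic.

Our aim is a two-parameter test whose confidence level is proved for finite data, and which loses no precision by this. We know of no earlier method for data collapse with both properties. Several of the tools are borrowed. We invert tests of linear statistics~\cite{AR} and subtract a bound on their bias~\cite{AK}. We handle nuisance parameters with a preliminary confidence region~\cite{BB}, followed by a statistic that is insensitive to them~\cite{CZ}. The bound on precision is of the usual semiparametric type~\cite{BKRW}.

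We obtain four results. The limits are valid (A), their width can be calculated (B), and no valid method does better to leading order (C). Data at one temperature give only an upper limit on $\beta$ (D). All four are derived analytically. We have no raw data and report no new fits.

\section{Description of the data and of the errors}

We consider $M$ gate settings with distinct nominal densities $m_1,\dots,m_M$. At setting $k$ the resistivity $\rho_k(p)$ is measured on a rectangular grid of points $p_i$ in the plane
\begin{equation}
p=(\ln I,\ln T).
\end{equation}
The grid fills a rectangle $W_k$, which we call the window. We refer to $\rho_k$ as a curve even when $T$ is varied.

We use the current $I$ in place of $E$. Since $E\propto\rho I$, and a scale transformation leaves $\rho$ unchanged, the two have the same exponent. LF found the error in $I$ negligible, so this choice removes the noise from the abscissa. Two independent sources of error remain:
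\begin{itemize}
\item Voltage noise. The measured resistivity $Y_{ki}$ equals $\rho_k(p_i)$ plus an independent Gaussian error of known variance $\sigma_{ki}^2>0$.
\item Density error. The true density is $n_k=m_k+\sigma_n\xi_k$, where $\sigma_n$ is known and the $\xi_k$ are independent standard normal variables~\cite{berkson}. It stays fixed while curve $k$ is recorded.
\end{itemize}
LF found that the density error normally dominates, and they added it to the error bar of each point separately. An error in setting the gate, however, is common to a whole curve and does not average out along it.

\section{Scaling model}

Let $\delta=(n-n_c)/n_c$ and $\gamma=\nu z$. Two-parameter scaling states that
\begin{equation}
\rho(\lambda\delta,\lambda^\beta I,\lambda^\gamma T)=\rho(\delta,I,T)
\label{scaling}
\end{equation}
for all $\lambda>0$. Choosing $\lambda=1/|n-n_c|$ gives the equivalent form
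\begin{equation}
\rho_k(p)=G_\pm(p-d_k),\qquad d_k=(\beta,\gamma)\ln|n_k-n_c|,
\label{shift}
\end{equation}
with the upper sign on the metallic side, $n_k>n_c$. Curves on the same side are thus translates of each other.

The parameters are $\theta=(n_c,\beta,\gamma)$, taken from a compact range $\Theta$ with $\beta,\gamma>0$, together with the true densities. We write $\vartheta=(\theta,n_1,\dots,n_M)$ for a trial value and $\vartheta^*$ for the true one. We also write $\xi_k(\vartheta)=(n_k-m_k)/\sigma_n$.

Something must be assumed about $G_\pm$ between grid points. Either of the following is enough.
\begin{itemize}
\item Class I. $G_+$ is nondecreasing and $G_-$ is nonincreasing in both arguments. This is the usual meaning of metallic and insulating behavior.
\item Class II. $|\partial_1^2G_\pm|\le K_1$ and $|\partial_2^2G_\pm|\le K_2$, with known constants. This allows the nonmonotonic temperature dependence seen close to $n_c$~\cite{review}.
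\end{itemize}

On each grid cell we define an interpolant $\bar Y_k$ and a margin $H_k$. In class I, let $Y'$ and $Y''$ be the values measured at the lower left and upper right corners. We put $\bar Y_k=(Y'+Y'')/2$ and $H_k=\pm(Y''-Y')/2$, with the sign of $n_k-n_c$. In class II, $\bar Y_k$ is the bilinear interpolant and $H_k=(K_1h_1^2+K_2h_2^2)/8$, where $h_1,h_2$ are the sides of the cell. At the true parameters we then have, throughout $W_k$,
\begin{equation}
|\rho_k(p)-\langle\bar Y_k(p)\rangle|\le\langle H_k(p)\rangle .
\label{bracket}
\end{equation}
Here $\langle\cdot\rangle$ averages over the voltage noise at fixed true densities. In class I this holds because $\rho_k(p)$ lies between its values at the two corners. In class II it is the error bound for linear interpolation, applied in each direction in turn.

We now compare curves in pairs. Let $\psi_k$ be a smooth function that is positive inside $W_k$ and zero elsewhere. Before the measurement we choose a list of $J$ comparisons. Comparison $j$ consists of two curves $k,l$ and a smooth function $\varphi_j\ge0$. With $D=d_k-d_l$ evaluated at the trial parameters, we define
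\begin{align}
w_j(p)&=\varphi_j(p)\,\psi_k(p)\,\psi_l(p-D),\nonumber\\
X_j&=\int w_j(p)\,[\bar Y_k(p)-\bar Y_l(p-D)]\,d^2p,\label{XB}\\
B_j&=\int w_j(p)\,[H_k(p)+H_l(p-D)]\,d^2p .\nonumber
\end{align}
We set $X_j=B_j=0$ unless the trial parameters put $k$ and $l$ strictly on the same side.

At $\vartheta^*$, Eq.~(\ref{shift}) gives $\rho_k(p)=\rho_l(p-D)$, so the scaling function cancels from $X_j$. Equation~(\ref{bracket}) then gives $|\langle X_j\rangle|\le\langle B_j\rangle$. For any real coefficients $a_j$, the statistic
\begin{equation}
A(\vartheta)=\sum_j\big(a_jX_j-|a_j|B_j\big)
\end{equation}
therefore obeys
\begin{equation}
\langle A(\vartheta^*)\rangle\le0 .
\label{key}
\end{equation}
Apart from a constant, $A$ is linear in the $Y_{ki}$. At fixed true densities it is thus Gaussian, with a standard deviation $S(\vartheta)$ that follows from the $\sigma_{ki}$ alone. We write $S_j^\pm$ for the standard deviation of $\pm X_j-B_j$.

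Let $\Phi$ be the standard normal distribution function, and define $c_\alpha$ by $\Phi(c_\alpha)=1-\alpha$. We fix $0<\alpha'<\alpha<1/2$ and put $c=c_{\alpha'/(2J+2M)}$. The region $R$ consists of all $\vartheta$ with $\theta\in\Theta$ for which
\begin{equation}
\pm X_j-B_j\le c\,S_j^\pm,\qquad|\xi_k(\vartheta)|\le c
\label{region}
\end{equation}
for all $j$, all $k$ and both signs. {\em Scaling is rejected if $R$ is empty.}

The region $R$ constrains all parameters at once, so it is wider than needed for a single exponent. To sharpen it, we choose coefficients $a_j$ and a vector $b$ with $|b|\le1$, independently of the data, and form
\begin{equation}
U(\vartheta)=\sqrt{1-|b|^2}\;\frac{A(\vartheta)}{S(\vartheta)}+b\cdot\xi(\vartheta).
\label{U}
\end{equation}
We put $U=-\infty$ where $S=0$. The upper limit on $\beta$ is
\begin{equation}
\beta^+=\sup\{\beta:\ \vartheta\in R,\ U(\vartheta)\le c_{\alpha-\alpha'}\},
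\label{limit}
\end{equation}
with $\beta^+=-\infty$ if the set is empty. The lower limit $\beta^-$ is the corresponding infimum with $(a,b)$ replaced by $(-a,-b)$. Limits on $\gamma$ and $n_c$ are defined in the same way. One-parameter scaling is covered by dropping the second component of $p$.

\section{Results}

We begin with the confidence level.

\medskip
(A) {\em Suppose scaling holds with $\theta\in\Theta$ and $G_\pm$ in the assumed class. Then, for any grid, any list of comparisons and any size of the errors, $R$ contains $\vartheta^*$ with probability at least $1-\alpha'$. Each of the statements $\beta\le\beta^+$ and $\beta\ge\beta^-$ holds with probability at least $1-\alpha$.}
\medskip

By Eq.~(\ref{key}), each of the $2J$ inequalities for $X_j$ fails at $\vartheta^*$ with probability at most $\alpha'/(2J+2M)$. This is true at fixed $\xi$, and hence also after averaging over $\xi$. The same bound holds for each of the $2M$ inequalities $\pm\xi_k\le c$. Adding these probabilities proves the first claim.

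For the second, let $\zeta=(A-\langle A\rangle)/S$ at $\vartheta^*$. Where $S=0$, let $\zeta$ be an independent standard normal variable. For every value of $\xi$ the variable $\zeta$ is standard normal, so it is independent of $\xi$. Equation~(\ref{key}) gives
\begin{equation}
U(\vartheta^*)\le\sqrt{1-|b|^2}\,\zeta+b\cdot\xi ,
\end{equation}
and the right side is standard normal. Hence $U(\vartheta^*)$ exceeds $c_{\alpha-\alpha'}$ with probability at most $\alpha-\alpha'$. The true parameters thus belong to the set in Eq.~(\ref{limit}) with probability at least $1-\alpha$. The lower limit is treated identically, which proves (A).

This argument also covers cut-offs. Suppose scaling holds on only part of the data. We impose a cut-off by ignoring those inequalities in Eq.~(\ref{region}) that involve a discarded point, keeping $c$ fixed. With probability at least $1-\alpha'$, all inequalities confined to the scaling part hold together. The regions for all cut-offs within that part then contain $\vartheta^*$ simultaneously, so the cut-off may be chosen after seeing the data. A stricter cut-off can only enlarge $R$, and cannot displace it. A known bound on corrections to scaling can also be included by adding it to $H_k$.

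We turn next to the width of the limits. We keep the windows and the $m_k$ fixed, take a square grid of spacing $h$, and write
\begin{equation}
\sigma_{ki}^2=\frac{\epsilon^2}{h^2\,\omega_k(p_i)},\qquad\sigma_n=\epsilon\tau .
\label{noise}
\end{equation}
Here $\omega_k$ is continuous and positive, $\tau>0$ is fixed, and $\epsilon$ and $h$ tend to zero. The interpolation error is of order $g$, where $g=h$ in class I and $g=h^2$ in class II. For random quantities, $O$ and $o$ are meant in probability.

Let $\theta_0$ be the true value of $\theta$, and let $\vartheta_0=(\theta_0,m_1,\dots,m_M)$. A variation $\dot\vartheta$ at $\vartheta_0$ changes the shifts by $\dot d_k$ and defines the functions
\begin{equation}
t_k(q)=\dot d_k\cdot\nabla G_\pm(q)
\end{equation}
on the shifted windows $W_k-d_k$. We regard $t=(t_1,\dots,t_M)$ as a vector with scalar product
\begin{equation}
(t,t')=\sum_k\int_{W_k-d_k}\omega_k(q+d_k)\,t_k(q)\,t_k'(q)\,d^2q .
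\end{equation}
Call a vector {\em common} if its components equal a single function $F_\pm(q)$ on each side of the transition. A common vector can be absorbed into $G_\pm$. Let $\Pi$ project onto the orthogonal complement of the common vectors. It subtracts, at each $q$, the weighted mean over the curves present on that side. We define
\begin{equation}
Q(\dot\vartheta)=\|\Pi t\|^2+\sum_k\frac{\dot n_k^2}{\tau^2},\qquad
\frac1{s_*^2}=\min_{\dot\beta=1}Q(\dot\vartheta).
\label{Q}
\end{equation}

Results (B) and (C) use three regularity conditions, none of which was needed for (A).
\begin{itemize}
\item The true $G_\pm$ are twice continuously differentiable and satisfy the inequalities of their class strictly. In class I this means that both first derivatives are nonzero.
\item The point $\theta_0$ is interior to $\Theta$, and $n_c$ differs from every $m_k$.
\item The form $Q$ is positive definite. In the absence of errors, $\theta_0$ is the only point of $\Theta$ at which all curves on the same side coincide where they overlap.
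\end{itemize}
The last condition says that the collapse determines the parameters.

We take the first $J$ comparisons from a fixed sequence in which, for every pair $k,l$, the $\varphi_j$ span a dense set of continuous functions on $W_k$. The coefficients $a,b$ are computed, as described below, from an independent pilot run. Its errors need only tend to zero, however slowly, so it can take a vanishing share of the measuring time.

\medskip
(B) {\em For any $s'>s_*$ and all sufficiently large $J$, this construction gives
\begin{equation}
\begin{split}
\beta^+&\le\beta_0+\epsilon s\,(c_{\alpha-\alpha'}-Z)+O(g)+o(\epsilon),\\
\beta^-&\ge\beta_0-\epsilon s\,(c_{\alpha-\alpha'}+Z)-O(g)-o(\epsilon),
\end{split}
\label{width}
\end{equation}
where $s<s'$ is a constant and $Z$ tends in distribution to a standard normal variable.}
\medskip

The derivation has four steps.

First we separate signal from noise. Let $X_j^0(\vartheta)$ be $X_j$ with the exact curves in place of the $\bar Y_k$, so that $X^0_j(\vartheta^*)=0$. After shifting $p$ in the second term of Eq.~(\ref{XB}), $D$ appears only in smooth weights, which vanish for large $|D|$.

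For a smooth weight $w$ supported in $W_k$, the error in $Y_{ki}$ enters $\int w\bar Y_k$ with coefficient $h^2w(p_i)+O(h^3)$. The variance of this integral is therefore $\epsilon^2[\int w^2/\omega_k+o(1)]$. In class I the same error enters $\int wH_k$ through two cells with opposite signs, so its coefficient is $O(h^3)$ and the variance is $O(\epsilon^2h^2)$. In class II, $H_k$ has no noise.

These estimates also apply to derivatives with respect to $D$. On a bounded planar domain, the Sobolev inequality bounds a function and its gradient by the $L^2$ norms of its derivatives up to third order. Hence, uniformly in $\vartheta$,
\begin{equation}
X_j=X_j^0+\epsilon N_j+O(g),\qquad B_j=O(g)+o(\epsilon).
\label{expand}
\end{equation}
The noise term $N_j$ and its gradient in $D$ are $O(1)$, and the expansion of $X_j$ may be differentiated once in $D$.

Second we choose the coefficients. Let $e_j$ be the vector with component $w_j/\omega_k$ on curve $k$ and $-w_j/\omega_l$ on curve $l$, written in the coordinate $q$ at $\vartheta_0$. Its other components are zero, and $e_j=0$ for a pair on opposite sides. The limiting covariance of the $N_j$ is $C_{jj'}=(e_j,e_{j'})$.

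When $X_j^0$ is differentiated at the true parameters, the derivative of $w_j$ multiplies a vanishing bracket. The limiting Jacobian $\Gamma$ of $X^0$ is therefore given by
\begin{equation}
(\Gamma\dot\vartheta)_j=\int w_j\,(\dot d_k-\dot d_l)\cdot\nabla G_\pm=(e_j,t).
\end{equation}

By the density of the $\varphi_j$, a vector $t$ is orthogonal to every $e_j$ in the infinite sequence exactly when $t_k=t_l$ on every overlap, that is, when $t$ is common. So the projector $\Pi_J$ onto the span of $e_1,\dots,e_J$ tends strongly to $\Pi$. The form $Q_J$, defined by Eq.~(\ref{Q}) with $\Pi_J$ in place of $\Pi$, tends to $Q$. It is positive definite for large $J$.

We require of $a$ and of an unnormalized vector $\tilde b$ that
\begin{equation}
a\cdot\Gamma\dot\vartheta+\tilde b\cdot\dot n/\tau=\dot\beta\quad\text{for all }\dot\vartheta ,
\label{ortho}
\end{equation}
and we put $s^2=a\cdot Ca+|\tilde b|^2$ and $b=\tilde b/s$. The left side of Eq.~(\ref{ortho}) is the scalar product of $(\sum_ja_je_j,\tilde b)$, whose norm is $s$, with $(\Pi_Jt,\dot n/\tau)$.

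Take the first of these vectors to be the second divided by $Q_J$, evaluated at the $\dot\vartheta$ that minimizes $Q_J$ subject to $\dot\beta=1$. The condition for this minimum is precisely Eq.~(\ref{ortho}). This choice gives $1/s^2=\min_{\dot\beta=1}Q_J$, so $s\to s_*$ as $J$ grows.

Since $C$ may be singular, we actually minimize $s^2+\eta|a|^2$ subject to Eq.~(\ref{ortho}). For $\eta>0$ the solution is unique and continuous in $\Gamma$ and $C$. For large $J$ and small $\eta$ it has $s<s'$. Setting $\dot n=0$ in Eq.~(\ref{ortho}) shows that $a\cdot Ca>0$.

Third we locate $R$. In the absence of errors, $X^0$ is continuous on $\Theta$. This remains true when $n_c$ crosses an $m_k$, because $|D|$ then diverges and the weights vanish. Since $Q_J$ is positive definite, the $\theta$ columns of $\Gamma$ have full rank. Thus $\theta_0$ is the only zero of $X^0$ in some open neighborhood, and adding comparisons preserves this.

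At every other point of $\Theta$ some $X_j^0$ of the infinite sequence is nonzero. By compactness, finitely many of them suffice outside the neighborhood. For large $J$, therefore, $\theta_0$ is the only zero in $\Theta$.

On $R$, Eqs.~(\ref{region}) and (\ref{expand}) give $n_k-m_k=O(\epsilon)$ and $X^0=O(\epsilon+g)$. Uniqueness of the zero makes $R$ shrink to $\vartheta_0$, and the rank condition then gives
\begin{equation}
\sup_{\vartheta\in R}|\vartheta-\vartheta^*|=O(\epsilon+g).
\label{local}
\end{equation}

The same argument shows that the minimizer of $\sum_jX_j^2$ for the pilot run, taken at $n_k=m_k$, converges to $\theta_0$. At that point we evaluate the gradient of the pilot's $X$, and we compute $C$ from the weights. This gives consistent estimates of $\Gamma$ and $C$, and hence of $a$ and $b$.

Finally we expand $U$ on $R$. There $S=\epsilon\sqrt{a\cdot Ca}\,[1+o(1)]$, while $1-|b|^2=a\cdot Ca/s^2$. Hence $\epsilon sU=[1+o(1)]A+\epsilon\tilde b\cdot\xi(\vartheta)$. By Eqs.~(\ref{expand}) and (\ref{local}), uniformly on $R$,
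\begin{align}
\epsilon sU={}&\epsilon\,[a\cdot N(\vartheta^*)+\tilde b\cdot\xi(\vartheta^*)]\nonumber\\
&+a\cdot\Gamma(\vartheta-\vartheta^*)+\tilde b\cdot(n-n^*)/\tau\nonumber\\
&+O(g)+o(\epsilon).
\end{align}
The square bracket is asymptotically normal with variance $s^2$, and we call it $sZ$. The second line equals $\beta-\beta_0$ by Eq.~(\ref{ortho}), so all the other parameters have dropped out. The condition $U\le c_{\alpha-\alpha'}$ gives the first line of Eq.~(\ref{width}). Reversing the signs of $a$ and $b$ gives the second. This proves (B).

The third step also shows that the test detects a failure of scaling. If smooth curves do not collapse for any $\theta\in\Theta$, then $X^0$ has no zero for large $J$, and $R$ is empty with probability tending to one.

We now show that the width in Eq.~(\ref{width}) cannot be improved.

\medskip
(C) {\em Let $\tilde\beta$ be any upper limit, computed from the same measurements, that has confidence level $1-\alpha$ throughout the class. Then, for every $r>0$,}
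\begin{equation}
\limsup\ \Pr(\tilde\beta<\beta_0+\epsilon r)\le\Phi(r/s_*-c_\alpha).
\label{bound}
\end{equation}

Let $\dot\vartheta$ attain the minimum in Eq.~(\ref{Q}). Choose smooth $F_\pm$ of compact support for which $\|t-F\|$ is close to $\|\Pi t\|$. We compare the true system with a second one, which has parameters $\theta_0+\epsilon r\dot\theta$ and scaling functions $G_\pm+\epsilon rF_\pm$. For small $\epsilon$ the second system belongs to the class. In it, the event in Eq.~(\ref{bound}) is a failure of the upper limit, and so has probability at most $\alpha$.

Suppose we are also given a vector $y$, equal to the true densities $n$ in the first system and to $n-\epsilon r\dot n$ in the second. This can only make the systems easier to distinguish. In both, $y$ is Gaussian with variance $\sigma_n^2$ per component, and the means differ by $\epsilon r\dot n$. At fixed $y$ the resistivities are Gaussian, and their means differ by $\epsilon r(F_\pm-t_k)+o(\epsilon)$.

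By Eq.~(\ref{noise}), the logarithm of the likelihood ratio is asymptotically normal in the two systems, with means $\pm\Delta^2/2$ and variance
\begin{equation}
\Delta^2=r^2\big(\|t-F\|^2+|\dot n|^2/\tau^2\big).
\end{equation}
By the Neyman-Pearson lemma, an event of probability at most $\alpha$ in the second system has limiting probability at most $\Phi(\Delta-c_\alpha)$ in the first. Improving the choice of $F$ makes $\Delta$ tend to $r/s_*$, which proves (C). Lower limits are treated in the same way. The second system is as smooth as the first, so the bound also applies to methods that are only required to work for smooth scaling functions.

When $g=o(\epsilon)$, Eq.~(\ref{width}) shows that for our limit the probability in Eq.~(\ref{bound}) is asymptotically at least $\Phi(r/s-c_{\alpha-\alpha'})$. This comes arbitrarily close to the bound as $s\to s_*$ and $\alpha'\to0$.

At fixed noise per point, $\epsilon\propto h$ for two-parameter data, and $\epsilon\propto h^{1/2}$ for one-parameter data. The condition $g=o(\epsilon)$ then holds automatically, except for two-parameter data in class I. In that case our limits have the optimal order of magnitude, but we do not obtain the optimal constant.

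Equation~(\ref{Q}) contains a simple bound on what a collapse can achieve. Put $x_k=m_k-n_c$, fix any $x_0>0$, and consider the variation
\begin{equation}
\dot\beta=1,\quad\dot\gamma=\frac\gamma\beta,\quad\dot n_c=0,\quad
\dot n_k=-\frac{x_k}\beta\ln\frac{|x_k|}{x_0}.
\end{equation}
It gives $\dot d_k=(1,\gamma/\beta)\ln x_0$ for every $k$. The vector $t$ is then common, and only the density term of $Q$ remains. However accurate the voltages are,
\begin{equation}
\epsilon s_*\ge\frac{\beta\,\sigma_n}{\big[\sum_kx_k^2\ln^2(|x_k|/x_0)\big]^{1/2}} .
\label{floor}
\end{equation}
The same bound holds for one-parameter scaling. It places no restriction on $\beta/\gamma=(z+1)/z$, which is fixed by the direction of the shifts whatever the densities are.

For $M$ densities spread evenly over $|x_k|\le x_{\max}$, we take $x_0=x_{\max}e^{-1/3}$. Since $\int_0^1y^2(\ln y+\frac13)^2dy=\frac1{27}$, the sum in Eq.~(\ref{floor}) is close to $Mx_{\max}^2/27$.

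In units of $10^{11}\,{\rm cm}^{-2}$, LF give $\sigma_n\approx0.01$, and $n_c=1.014$ for their first sample. The densities in their Fig.~2 run from 0.90 to 1.14, and we take this as the range for that sample. With $x_{\max}=0.12$ and $\beta=3.8$, the standard error is, to leading order in the errors, at least
\begin{equation}
\frac{\beta\sigma_n}{x_{\max}}\sqrt{\frac{27}M}\approx\frac{1.6}{\sqrt M}.
\end{equation}
LF do not state $M$. For 25 curves the bound is 0.33, and for 100 curves it is 0.16. Their quoted error of 0.03 would need about 3000 curves, while their largest fit has 864 points in all. If the density errors are of the stated size, that precision must come from the fixed polynomial or from counting a shared error many times. It cannot come from the collapse itself.

Finally we consider data taken at one bath temperature, as in Refs.~\onlinecite{krav96,LF}. We choose units in which this temperature is $T=1$, and we impose no prior range on the exponents.

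\medskip
(D) {\em Let a system of class I have exponents $\beta_0,\gamma_0$. For every $0<\beta\le\beta_0$ and every $\gamma>0$, there is a system of class I with exponents $\beta,\gamma$ and the same resistivity at $T=1$ for all densities and currents. Consequently, a lower limit on $\beta$ that has level $1-\alpha$ throughout the class is positive with probability at most $\alpha$.}
\medskip

The second system has the same $n_c$ and the scaling functions
\begin{equation}
G'_\pm(u,v)=G_\pm\Big(u+\frac{\beta_0-\beta}\gamma\,v,\ \frac{\gamma_0}\gamma\,v\Big).
\end{equation}
These are in class I because $\beta\le\beta_0$. With $\ell=\ln|n-n_c|$ we have
\begin{equation}
G_\pm'(\ln I-\beta\ell,-\gamma\ell)=G_\pm(\ln I-\beta_0\ell,-\gamma_0\ell),
\end{equation}
so the data have the same distribution in both systems. A valid lower limit therefore exceeds $\beta$ with probability at most $\alpha$. Letting $\beta\to0$ proves (D).

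For $\gamma=\gamma_0$ the ohmic limit $u\to-\infty$ is also unchanged at every temperature. Adding linear-response data thus does not help.

The ambiguity does not rely on unphysical scaling functions. Suppose the data collapse perfectly onto a decreasing function $f(\delta/I^{1/\beta_0})$ for $I_1\le I\le I_2$. For $\beta\le\beta_0$ put $\rho=f(\delta/\Lambda)$, with
\begin{equation}
\begin{split}
\Lambda={}&\big[\max(I,\,I_1T^{\beta/\gamma})\big]^{1/\beta_0}\\
&\times\big[\max(T^{1/\gamma},\,(I/I_2)^{1/\beta})\big]^{1-\beta/\beta_0}.
\end{split}
\end{equation}
This obeys Eq.~(\ref{scaling}), lies in class I and reproduces the data. It is ohmic at small currents, independent of $T$ at large currents, and as smooth in $\delta$ as $f$ is.

An upper limit does survive. Take two curves on the same side with $L=\ln|\delta_l/\delta_k|>0$. Equation~(\ref{shift}) and monotonicity in the second argument give, at $T=1$,
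\begin{equation}
\pm\big[\rho_l(\ln I+\beta L)-\rho_k(\ln I)\big]\le0 .
\label{oneT}
\end{equation}
In the one-parameter version of Eq.~(\ref{region}), we then keep only the inequality $\mp X_j-B_j\le cS_j^\mp$ for such a pair. Its left side has nonpositive mean by Eqs.~(\ref{bracket}) and (\ref{oneT}), so the proof of (A) applies to the resulting region. This region is valid at any bath temperature and needs no low power cut-off.

If overlapping, strictly monotonic curves collapse with exponent $\beta_0$, then Eq.~(\ref{oneT}) fails for every $\beta>\beta_0$. At the given $n_c$, the exponents compatible with a perfect collapse are therefore exactly $0<\beta\le\beta_0$.

Within class I, the values 3.2 to 3.9 found by LF are thus estimates of an upper limit, and they do not conflict with the earlier value 2.7. For the same reason, the results of Ref.~\onlinecite{krav96} imply only $\nu=\beta-\gamma\lesssim1.5$ and $z=\gamma/\nu\gtrsim0.8$. To read these as equalities one must assume that $T$ is negligible at the currents used, which data at one temperature cannot confirm.

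\section{Conclusions}

We have constructed the two-parameter scaling test proposed by LF, in a form that needs no model for the scaling function. Its confidence level holds for finite data with shared density errors. On a sufficiently fine grid its limits approach the best possible width, which is given by Eq.~(\ref{Q}). A two-sided determination of $\beta$ requires nonlinear data at more than one bath temperature. Its precision is then limited by the number and accuracy of the gate settings, through Eq.~(\ref{floor}).

The results have limitations. The guarantee assumes Gaussian errors of known size, and the optimality is asymptotic. Evaluating Eq.~(\ref{limit}) requires a global search over $M+3$ parameters, whose cost we have not studied. Quantitative knowledge of the scaling function near $\delta=0$ is not part of either class, and could lower the bound in Eq.~(\ref{floor}). Passing the test also does not identify the origin of the nonlinearity, since electron heating can produce field scaling as well~\cite{sondhi,heating}. It would be of interest to apply the test to $I$--$V$ curves recorded over a range of temperatures, both in Si-MOSFETs and at quantum Hall and superconductor-insulator transitions.

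\end{document}
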